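\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\zZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[The Denef-Moore formula without wall-crossing]
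{The Denef-Moore formula without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Calabi-Yau 3-fold with Picard group $\mathbb{Z}$ which
satisfies the inequality conjectured by Bayer, Macr\`i and Toda. Toda
proved Denef-Moore's formula on $X$, which expresses certain counts of two
dimensional sheaves through counts of ideal sheaves and stable pairs. We
give a short proof of this theorem, in its full range and with explicit
constants. It crosses no walls, and uses neither Hall algebras nor moduli of
tilt semistable objects. The formula is obtained by taking weighted Euler
characteristics in one bijection between sets of extensions.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson-Thomas (DT) invariants~\cite{Thom}, \cite{JS} are virtual counts
of semistable sheaves on a Calabi-Yau 3-fold. In rank one they count
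curves~\cite{MNOP}, as do the stable pair invariants of Pandharipande-Thomas
(PT)~\cite{PT}. In their study of the Ooguri-Strominger-Vafa
conjecture~\cite{OSV}, Denef-Moore~\cite{DM} predicted that sheaves
supported on a large divisor, with nearly extremal Chern character, are
counted by products of two curve counting invariants. Toda~\cite{Toda} made
the prediction precise, and deduced it in Picard rank one from the
Bogomolov-Gieseker type inequality of~\cite{BMT}.

Toda's proof follows a moduli stack of complexes through a sequence of walls
for tilt stability. In this paper that process is replaced by two steps:
\begin{itemize}
\item At one fixed tilt stability condition, we find a bijection relating
the sheaves to extensions between an ideal sheaf and the dual of a stable
pair.
\item We integrate the Behrend function over both sides of this bijection.
\end{itemize}

\subsection{Donaldson-Thomas invariants}
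Throughout, $X$ is a smooth complex projective 3-fold with
\[
K_X\cong\oO_X,\qquad H^1(X,\oO_X)=0,\qquad \Pic(X)=\mathbb{Z}\cdot\oO_X(H),
\]
where $H$ is ample. Then $H^{2i}(X,\mathbb{Q})=\mathbb{Q}H^i$. Chern
characters and curve classes are taken in rational cohomology. For
$m\in\mathbb{Z}_{>0}$ we put
\begin{equation}\label{v}
v=(0,mH,-\beta,-n),\qquad
\eta=1+\frac{24}{m^3H^3}\left(n+\frac{(\beta\cdot H)^2}{2mH^3}\right).
\end{equation}
Let $\DT_H(v)$ be the invariant counting Gieseker semistable sheaves of
Chern character $v$. We need it in two cases only. It is zero if there are
no such sheaves. If all of them are stable, it is the Euler characteristic
of their moduli scheme $M(v)$, weighted by the Behrend function~\cite{Beh}.

Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes $C\subset X$ with
$\dim C\le1$, $[C]=\beta$ and $\chi(\oO_C)=n$. A \emph{stable pair} is a map
$\oO_X\to F$ with zero dimensional cokernel, where $F$ is pure of dimension
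one or zero. Those with $[F]=\beta$ and $\chi(F)=n$ form a projective scheme
$P_n(X,\beta)$. The weighted Euler characteristics of these two schemes are
denoted by $I_{n,\beta}$ and $P_{n,\beta}$.

\subsection{Toda's conjecture}
For $\epsilon>0$ set
\[
C(m,\epsilon)=\{(\beta,n):\beta\cdot H<\epsilon m^2,\ |n|<\epsilon m^3\}.
\]
Let $I^{m,\epsilon}(x,y)$ and $P^{m,\epsilon}(x,y)$ be the sums of
$I_{n,\beta}x^ny^\beta$ and of $P_{n,\beta}x^ny^\beta$ over $C(m,\epsilon)$.
The two series to be compared are
\begin{align*}
\zZ^m_{\mathrm{D4}}(x,y)
&=\sum_{\beta,n}\DT_H(0,mH,-\beta,-n)\,x^ny^\beta,\\
\zZ^{m,\epsilon}_{\mathrm{D6}-\overline{\mathrm{D6}}}(x,y,z)
&=\sum_{m_2-m_1=m}
x^{\frac{H^3}{6}(m_1^3-m_2^3)}\,y^{\frac{H^2}{2}(m_1^2-m_2^2)}\,
z^{\frac{H^3}{6}m^3+\frac{H\cdot c_2(X)}{12}m}\\
&\qquad\cdot I^{m,\epsilon}(xz^{-1},x^{m_2H}yz^{-mH})\,
P^{m,\epsilon}(xz^{-1},x^{-m_1H}y^{-1}z^{-mH}),
\end{align*}
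where $m_1,m_2\in\mathbb{Z}$.

\begin{conj}[{\cite[Conjecture~1.1]{Toda}}]\label{conj:DM}
(i) If $\eta<0$, then $\DT_H(v)=0$.

(ii) For each $\xi\ge1$ there are $\mu,\delta>0$ and a constant
$m(\xi,\mu)$, depending only on $\xi$ and $\mu$, with the following
property. For $m>m(\xi,\mu)$, the series
\[
\zZ^m_{\mathrm{D4}}(x,y)\qquad\text{and}\qquad
\left.\frac{\partial}{\partial z}
\zZ^{m,\delta/m^\xi}_{\mathrm{D6}-\overline{\mathrm{D6}}}(x,y,z)
\right|_{z=-1}
\]
have the same coefficient of $x^ny^\beta$ whenever $\eta<\mu/m^\xi$.
\end{conj}

\subsection{Main result}
The hypothesis concerns tilt stability, which is recalled in
Subsection~\ref{sub:tilt}. We write $\ch^B=e^{-B}\ch$. As
in~\cite[Section~3]{Toda}, the parameters are $B=bH$ and $\omega=tH$, with
$b\in\mathbb{Q}$ and $t\in\mathbb{R}_{>0}$.

\begin{conj}[{\cite[Conjecture~1.3.1]{BMT}}]\label{conj:BMT}
If $E$ is $\nu_{B,\omega}$-semistable and $\nu_{B,\omega}(E)=0$, then
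$\ch_3^B(E)\le\frac1{18}\omega^2\ch_1^B(E)$.
\end{conj}

\begin{thm}\label{thm:main}
If $X$ satisfies Conjecture~\ref{conj:BMT}, then it satisfies
Conjecture~\ref{conj:DM}. More precisely, (i) holds for every $m\ge1$, and
the equality of coefficients in (ii) holds with $\delta=\mu H^3/2$ as soon
as
\[
m\ge12\qquad\text{and}\qquad 0<\frac{\mu}{m^\xi}\le\frac{3}{2m}.
\]
\end{thm}

Thus any $\mu>0$ is allowed for $\xi>1$, and any $0<\mu\le3/2$ for $\xi=1$.
This contains Toda's main theorem and its precise
form~\cite[Theorems~1.5 and~3.19]{Toda}. Toda also assumed that the stack
of complexes is locally a critical locus. That assumption has since been
proved~\cite[Theorem~1.1]{TodaHall}. It enters here, as it does in his
argument, through the two Behrend function identities of
Theorem~\ref{thm:Beh}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We fix a tilt stability condition for which Conjecture~\ref{conj:BMT} makes
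every object of class $v$ unstable. By truncating slope Harder-Narasimhan
filtrations of sheaves, a destabilizing sequence can be modified so that its
terms have no slopes in an interval of length greater than $m-1$
(Lemma~\ref{lem:trim}). Since $\ch_1=mH$, there is then room for only two
terms of rank $\pm1$: a twisted ideal sheaf $I$ and a twisted dual $P$ of a
stable pair. In this way each semistable sheaf is an extension
$I\to E\to P$. Conversely, such an extension is either a stable sheaf or an
extension $P'\to E\to I'$ in the opposite order. The result is a bijection
\begin{equation}\label{intro:bij}
\coprod_{(I,P)}\mathbb{P}\Ext^1(P,I)\ \longleftrightarrow\
M(v)\ \sqcup\ \coprod_{(I,P)}\mathbb{P}\Ext^1(I,P).
\end{equation}
The dimensions of the two $\Ext^1$ groups differ by $\chi(I,P)$, which is
the factor produced by $\partial/\partial z$. A genus bound shows that the
pairs $(I,P)$ in (\ref{intro:bij}) are exactly those allowed by the cut off.

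The closest earlier work after~\cite{Toda} is that of
Feyzbakhsh~\cite{Fey}, who shortened the analysis of the walls and proved a
variant of the theorem in any Picard rank; see also~\cite{FT}
and~\cite[Appendix~A]{AFKPS}. The proofs in~\cite{Toda} and~\cite{Fey} rest
on Harder-Narasimhan filtrations and the Bogomolov inequality for tilt
stability, its wall and chamber structure and large volume limit, finite
type moduli stacks of tilt semistable objects, and the Hall algebra
formalism of~\cite{JS}. None of these is needed here.

Several ingredients have precedents. The objects $I$ and $P$, the choice of
$B$ and the statement of Lemma~\ref{lem:PT} come from~\cite{Toda}. Bounding
ranks by a gap in the slopes is the idea of~\cite[Proposition~3.1]{Fey},
where the gap comes from the end points of a wall; for tilt semistable
objects such gaps are well known (cf.~\cite{PiT}). Lemma~\ref{lem:hom} is a
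Reider type vanishing in the manner of~\cite{AB}. The genus bound is that
of~\cite[Appendix~A]{AFKPS}, and we reprove it by an induction of the kind
used in~\cite{MS} and~\cite{LR}. Comparing two projectivized $\Ext^1$ groups
is the usual model for a single simple wall (cf.~\cite{PT}, \cite{StTh}).
What is added here is that (\ref{intro:bij}) accounts for all the walls at
once, and that it follows directly from Lemma~\ref{lem:trim}.

\subsection{Plan of the paper}
Section~\ref{sec:back} fixes notation and states the results we quote.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} contains an example and the unweighted version of the
formula.

\section{Background}\label{sec:back}

\subsection{Slope stability and tilt stability}\label{sub:tilt}
Take $b\in\mathbb{Q}$ and $a\in\mathbb{R}_{>0}$. We define additive
functions $r,d,p,q,N$ on $D^b\Coh(X)$ by
\[
\ch^{bH}(E)=\bigl(r(E),\,d(E)H,\,p(E)H^2,\,q(E)H^3\bigr),\qquad
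N=p-\frac{a^2}{2}r.
\]
By \emph{the slopes} of a sheaf we mean the values of $d/r$ on its
Harder-Narasimhan factors, the torsion subsheaf having slope $\infty$. A
slope semistable torsion free sheaf satisfies the classical Bogomolov
inequality $2rp\le d^2$ (cf.~\cite{HL}). Hence
\begin{equation}\label{Bog}
N(G)<0\quad\text{if $G\neq0$ is a sheaf with all slopes in $(-a,a)$.}
\end{equation}
Let $\Coh_{\le1}(X)$ be the category of sheaves of dimension at most one. On
it we have $r=d=0$ and $N\ge0$.

For pure two dimensional sheaves, slope stability is defined by $p/d$. Such
a sheaf $E$ is slope (semi)stable if $p(E'')/d(E'')>(\ge)\,p(E)/d(E)$ for
all quotients $E''$ with $0<d(E'')<d(E)$. Slope stability implies Gieseker
stability, and Gieseker semistability implies slope semistability.

Let $\bB$ be the category of complexes $E$ with cohomology only in degrees
$-1$ and $0$, such that the slopes of $\hH^{-1}(E)$ are $\le0$ and those of
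$\hH^0(E)$ are $>0$. It is the heart of a bounded t-structure~\cite{HRS},
and $d\ge0$ on it. Put $\nu=N/d$, with $\nu=\infty$ when $d=0$. An object
$E\in\bB$ is \emph{tilt semistable} if $\nu(A)\le\nu(E/A)$ for all
subobjects $0\ne A\subsetneq E$. Up to a positive factor, $\nu$ is the
function $\nu_{B,\omega}$ of~\cite{BMT} with $B=bH$ and $\omega=\sqrt3aH$.
In this notation the inequality of Conjecture~\ref{conj:BMT} is
\[
q(E)\le\frac{a^2}{6}\,d(E).
\]

Note that $\Coh_{\le1}(X)$ is closed under quotients in $\bB$. Indeed, a
subobject $K$ of $T\in\Coh_{\le1}(X)$ is a sheaf in $\bB$ with $d(K)=0$, so
it is torsion. Its torsion free subsheaf $\hH^{-1}(T/K)$ is therefore zero.

\subsection{Ideal sheaves and duals of stable pairs}
Let $\mathbb{D}=\mathbf{R}\hH om(-,\oO_X)$, and regard a stable pair as a
complex in degrees $0$ and $1$. We call
\begin{equation}\label{IP}
I=I_C(m_2H),\qquad P=\mathbb{D}(\oO_X\to F)(m_1H)[1]
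\end{equation}
a \emph{DT object} and a \emph{PT object}, where $m_i\in\mathbb{Z}$,
$C\in I_{n_2}(X,\beta_2)$ and $(\oO_X\to F)\in P_{n_1}(X,\beta_1)$. Their
Chern characters are
\begin{equation}\label{chIP}
\ch(I)=e^{m_2H}(1,0,-\beta_2,-n_2),\qquad
\ch(P)=-e^{m_1H}(1,0,-\beta_1,n_1).
\end{equation}
The DT objects are exactly the torsion free sheaves of rank one.

\begin{lem}\label{lem:PT}
A complex $P$ is a PT object if and only if its only cohomology sheaves are
a rank one torsion free sheaf $L=\hH^{-1}(P)$ and
$T=\hH^0(P)\in\Coh_{\le1}(X)$, and $\Hom(\Coh_{\le1}(X),P)=0$.
\end{lem}

\begin{proof}
The functor $G\mapsto G^D=\mathbb{D}(G)[2]$ is an anti-involution of the
category of pure one dimensional sheaves~\cite[Section~1.1]{HL}. So the
complexes with $L=\oO_X$ and $T$ pure of dimension one (or zero) are exactly
the complexes $\mathbb{D}(\oO_X\xrightarrow{s}F)[1]$ with $F$ pure of
dimension one (or zero) and $s$ arbitrary. Here $T=F^D$, and $s$ is the
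extension class in $\Ext^2(T,\oO_X)=H^0(F)$.

For $G\in\Coh_{\le1}(X)$, the triangle $L[1]\to P\to T$ gives an exact
sequence
\[
0\to\Ext^1(G,L)\to\Hom(G,P)\to\Hom(G,T)\to\Ext^2(G,L).
\]
If $P$ satisfies the stated conditions, the choice $G=L^{\vee\vee}/L$ shows
that $L$ is reflexive, hence invertible. So in both directions we may twist
and assume $L=\oO_X$. Then the first group vanishes, and so does the last
when $\dim G=0$. Thus $\Hom(G,P)=0$ for all zero dimensional $G$ if and only
if $T$ has no zero dimensional subsheaf. In that case, for $G$ pure of
dimension one, the last arrow is the map $\Hom(F,G^D)\to H^0(G^D)$ given by
composition with $s$. Its kernel $\Hom(\coker s,G^D)$ vanishes for all such
$G$ if and only if $\coker s$ is zero dimensional.
\end{proof}

\subsection{Behrend functions}\label{sub:Beh}
Let $\mM$ be the stack of complexes $E\in D^b\Coh(X)$ with
$\Ext^{<0}(E,E)=0$. It is algebraic and locally of finite type, with
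diagonal of finite type~\cite{Lie}. Let $\nu_\mM$ be its Behrend function.

The stack $\mM$ contains, as open substacks, $\mathbb{C}^*$-gerbes over the
moduli schemes of stable sheaves, over $I_n(X,\beta)$ and over
$P_n(X,\beta)$; for the last two see~\cite[Section~2]{PT}, and recall that
$H^1(\oO_X)=0$. Twists, shifts and $\mathbb{D}$ are automorphisms of $\mM$.
Hence stable sheaves, DT objects and PT objects have only scalar
automorphisms, and at such an object $\nu_\mM$ is \emph{minus} the Behrend
function of the corresponding moduli scheme.

The following identities are due to Joyce-Song~\cite{JS} for sheaves. We
write $\ext^1=\dim\Ext^1$, and $E_\zeta$ for the middle term of an extension
$\zeta$.

\begin{thm}[{\cite[Theorem~2.6]{TodaHall}}]\label{thm:Beh}
If $E_1,E_2$ lie in the heart of a bounded t-structure on $D^b\Coh(X)$, then
\[
\nu_\mM(E_1\oplus E_2)=(-1)^{\chi(E_1,E_2)}\nu_\mM(E_1)\nu_\mM(E_2)
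\]
and
\begin{multline*}
\int_{\mathbb{P}\Ext^1(E_2,E_1)}\nu_\mM(E_\zeta)\,d\chi
-\int_{\mathbb{P}\Ext^1(E_1,E_2)}\nu_\mM(E_\zeta)\,d\chi\\
=\bigl(\ext^1(E_2,E_1)-\ext^1(E_1,E_2)\bigr)\,\nu_\mM(E_1\oplus E_2).
\end{multline*}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on we assume Conjecture~\ref{conj:BMT}. Subobjects and exact
sequences are taken in $\bB$, unless we say that they are of sheaves.

\subsection{Objects with a gap in their slopes}
In this subsection $a$ and $b$ are arbitrary.

\begin{defi}
Let $\cC\subset\bB$ consist of the objects $E$ such that
\begin{itemize}
\item[(C1)] the slopes of $\hH^{-1}(E)$ are $\le-a$;
\item[(C2)] $\Hom(\Coh_{\le1}(X),E)=0$;
\item[(C3)] the slopes of $\hH^0(E)$ are $\ge a$.
\end{itemize}
\end{defi}

Conditions (C1) and (C2) pass to subobjects, (C3) passes to quotients, and
each of them is preserved by extensions. An object of $\bB$ with (C1) and
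$d=0$ lies in $\Coh_{\le1}(X)$. Therefore
\begin{equation}\label{pos}
d(A)>0\quad\text{for every subobject $A\ne0$ of an object of $\cC$.}
\end{equation}
For $E\in\cC$ put $w(E)=\rk\hH^{-1}(E)+\rk\hH^0(E)$, which has the same
parity as $r(E)$. Let $k(E)\in\mathbb{Z}_{\ge0}$ be the value of $d$ on the
torsion subsheaf of $\hH^0(E)$. By (C1) and (C3),
\begin{equation}\label{cost}
d(E)\ge a\,w(E)+k(E).
\end{equation}
The nonzero objects of $\cC$ with $w=0$ are the pure two dimensional
sheaves, and they have $k\ge1$. By Lemma~\ref{lem:PT}, those with
$(w,k)=(1,0)$ are the DT objects and PT objects with $d\ge a$.

\begin{lem}\label{lem:trim}
Let $A$ be a subobject of $E\in\cC$. Then there is a subobject $A'\subset E$
such that
\[
A'\in\cC,\qquad E/A'\in\cC,\qquad N(A')\ge N(A),
\]
and such that $d(A')=d(A)$ if $N(A')=N(A)$.
\end{lem}

\begin{proof}
It suffices to arrange (C3) for $A'$ and (C1), (C2) for $E/A'$, since the
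other conditions are inherited from $E$.

Let $V$ be the Harder-Narasimhan quotient of $\hH^0(A)$ with slopes in
$(0,a)$. The map $A\to V$ is surjective in $\bB$, and its kernel $A_1$
satisfies (C3). Next let $U$ be the Harder-Narasimhan subsheaf of
$\hH^{-1}(E/A_1)$ with slopes in $(-a,0]$. Then $U[1]$ is a subobject of
$E/A_1$; let $A_2\subset E$ be its preimage. As an extension of $U[1]$ by
$A_1$, it satisfies (C3), and $Q=E/A_2$ satisfies (C1). By (\ref{Bog}),
\[
N(A_2)=N(A)-N(V)-N(U)>N(A)
\]
unless $U=V=0$, in which case $A_2=A$.

If $Q$ fails (C2), it has a nonzero subobject $T\in\Coh_{\le1}(X)$. Replace
$A_2$ by the preimage of $T$. This preserves (C3) and $d(A_2)$, and does not
decrease $N(A_2)$. The exact sequence of sheaves
\[
0\to\hH^{-1}(Q)\to\hH^{-1}(Q/T)\to T\to\hH^0(Q)\to\hH^0(Q/T)\to0
\]
shows that $\hH^{-1}(Q/T)$ lies between $\hH^{-1}(Q)$ and its double dual,
so (C1) is preserved too. Each such step either enlarges $\hH^{-1}$ inside
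this fixed double dual, or replaces $\hH^0$ by a proper quotient. By the
noetherian property we reach (C2) after finitely many steps.
\end{proof}

Conjecture~\ref{conj:BMT} will be used only through the following
consequence.

\begin{cor}\label{cor:split}
Let $E\in\cC$ satisfy $N(E)=0$ and $q(E)>a^2d(E)/6$. Then there is an exact
sequence
\begin{equation}\label{AEQ}
0\to A\to E\to Q\to0,\qquad A,Q\in\cC,\qquad N(A)>0>N(Q).
\end{equation}
\end{cor}

\begin{proof}
We have $d(E)>0$ by (\ref{pos}), so $\nu(E)=0$. By
Conjecture~\ref{conj:BMT} there is $0\ne A\subsetneq E$ with
$\nu(A)>\nu(E/A)$. This forces $d(E/A)>0$, and $d(A)>0$ by (\ref{pos}). As
$N(E/A)=-N(A)$, we get $N(A)>0$. Now apply Lemma~\ref{lem:trim}.
\end{proof}

\subsection{Bounds on the third Chern character}
For the class $v$ in (\ref{v}) with $\eta<1$, we take
\begin{equation}\label{choice}
b=-\frac{\beta\cdot H}{mH^3},\qquad \rho=\frac m2\sqrt{1-\eta}.
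\end{equation}
Then $(r,d,p,q)(v)=(0,m,0,m\rho^2/6)$. So for any $a<\rho$,
Corollary~\ref{cor:split} applies to every object of $\cC$ of class $v$.

\begin{prop}\label{prop:vanish}
If there is a slope semistable sheaf $E$ of class $v$, then $\eta\ge0$. In
particular Conjecture~\ref{conj:DM} (i) holds.
\end{prop}

\begin{proof}
If $\eta<0$, choose $m/2<a<\rho$ and take a sequence (\ref{AEQ}). The number
$w(A)+w(Q)$ is even, and at most $m/a<2$ by (\ref{cost}). So it is zero, and
$Q$ is a two dimensional quotient sheaf of $E$ with $p(Q)<0=p(E)$. This
contradicts semistability.
\end{proof}

The next bound is needed only for the comparison with the cut off in
Subsection~\ref{sub:num}.

\begin{lem}\label{lem:genus}
If $I_l(X,\gamma)$ or $P_l(X,\gamma)$ is non-empty, then
$c=\gamma\cdot H/H^3$ and $g=-l/H^3$ satisfy $g\le c(c+1)/2$.
\end{lem}

\begin{proof}
The image $\oO_C$ of a stable pair $\oO_X\to F$ has the same curve class as
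$F$, and $\chi(\oO_C)\le\chi(F)$. So it suffices to treat
$C\in I_l(X,\gamma)$. We use induction on $\gamma\cdot H$, the case $c=0$
being clear.

Suppose that $c>0$ and $g>c(c+1)/2$. Choose $\lambda\in\mathbb{Q}$ with
\[
\frac34(c+1)<\lambda<\frac{3g}{2c},\qquad\text{and put}\qquad
b=-\lambda,\quad a=\sqrt{\lambda^2-2c}.
\]
Since $\lambda^2>9c/4$, we have $a>\lambda/3$. Hence
$\lambda-a=2c/(\lambda+a)<3c/(2\lambda)<2$. The ideal sheaf $I_C$ lies in
$\cC$ and satisfies
\[
d(I_C)=\lambda,\qquad N(I_C)=0,\qquad
q(I_C)-\frac{a^2\lambda}{6}=g-\frac23c\lambda>0.
\]
Take a sequence (\ref{AEQ}) for $E=I_C$. The number $w(A)+w(Q)$ is odd and
at most $\lambda/a<3$, so it is $1$. No torsion sheaf maps non-trivially to
$I_C$, so $w(A)=1$. Thus $Q$ is a pure two dimensional sheaf and $A$ is a
subsheaf of $I_C$. As $d(Q)\le\lambda-a<2$, we have $d(Q)=1$. Therefore $Q$
is slope stable, and $A=I_{C'}(-H)$ with $\dim C'\le1$.

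Let $c',g'$ be the numbers attached to $C'$, and put $u=c-c'$. Then
\[
\ch(Q)=\Bigl(0,\ H,\ -\bigl(u+\tfrac12\bigr)H^2,\
\bigl(\tfrac16+g-g'-c'\bigr)H^3\Bigr).
\]
From $\lambda-1=d(A)\ge a>\lambda/3$ we get $\lambda>3/2$. So
$N(Q)=\lambda-u-\frac12<0$ gives $u>1$, and the induction hypothesis applies
to $C'$. Proposition~\ref{prop:vanish} for $Q$ says that
$\frac16+g-g'-c'\le\frac1{24}+\frac12(u+\frac12)^2$. Hence
\[
g\le\frac{c'(c'+1)}2+c'+\frac{u(u+1)}2
=\frac{c(c+1)}2-c'(u-1)\le\frac{c(c+1)}2,
\]
a contradiction.
\end{proof}

\subsection{Extensions in the two orders}
For the rest of this section we fix $v$ and $\theta=\mu/m^\xi>0$ with
\[
m\ge12,\qquad \eta<\theta\le\frac3{2m},
\]
and put $\epsilon=\theta H^3/2$. Let $b$ and $\rho$ be as in (\ref{choice}).
Since $1-\eta>(1-1/m)^2$, we can fix $a$ with
\[
\frac{m-1}2<a<\rho.
\]
In particular $a>1$ and $m<2a+1$.

\begin{defi}
A pair $(I,P)$ of a DT object and a PT object is \emph{admissible} if
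\[
\ch(I)+\ch(P)=v,\qquad d(I)\ge a,\qquad d(P)\ge a,\qquad N(I)>0.
\]
\end{defi}

In an admissible pair both objects lie in $\cC$, both have $d<a+1$, and
$N(P)=-N(I)<0$.

\begin{lem}\label{lem:hom}
Let a DT object $I$ and a PT object $P$ each belong to some admissible pair.
Then $N\le0$ on all subobjects of $P$, and $\Hom(I,P)=\Hom(P,I)=0$.
\end{lem}

\begin{proof}
By (\ref{cost}), nonzero objects of $\cC$ have $d\ge1$, and those of odd
rank have $d\ge a$. So neither $I$ nor $P$ is an extension of two nonzero
objects of $\cC$. When Lemma~\ref{lem:trim} is applied to $E=I$ or $E=P$,
the resulting subobject is therefore $0$ or $E$. This gives the first claim.

Let $K$ be the kernel of a map $\phi\colon I\to P$. Then
$N(K)=N(I)-N(\im\phi)\ge N(I)>0$. Hence Lemma~\ref{lem:trim} turns $K$ into
$I$ without increasing $N$, and so $d(K)=d(I)$. Thus $d(\im\phi)=0$, and
$\phi=0$ by (\ref{pos}). Finally $\Hom(P,I)=\Hom(\hH^0(P),I)=0$, since
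$\hH^0(P)$ is torsion.
\end{proof}

Let $\eE^+$ and $\eE^-$ be the sets of isomorphism classes of objects $E$
which fit into an exact sequence
\[
0\to I\to E\to P\to0,\qquad\text{respectively}\qquad 0\to P\to E\to I\to0,
\]
with $(I,P)$ admissible. Let $\sS$ be the set of isomorphism classes of
slope semistable sheaves of class $v$. All these objects lie in $\cC$.

\begin{prop}\label{prop:bij}
We have $\eE^+=\sS\sqcup\eE^-$, and every sheaf in $\sS$ is slope stable.
\end{prop}

\begin{proof}
Objects of $\eE^-$ have $\hH^{-1}\ne0$, so $\sS$ and $\eE^-$ are disjoint.

Let $E\in\sS\sqcup\eE^-$, and take a sequence (\ref{AEQ}). If
$w(A)+w(Q)=0$, then $E$ is a sheaf destabilized by $Q$, which is impossible.
So this even number is at least $2$. By (\ref{cost}),
\[
2a+1>m\ge a\bigl(w(A)+w(Q)\bigr)+k(A)+k(Q).
\]
Hence $w(A)+w(Q)=2$ and $k(A)=k(Q)=0$. As $A$ and $Q$ are nonzero, both have
$(w,k)=(1,0)$. Their ranks add up to zero, so one is a DT object and the
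other is a PT object. Suppose that $A$ is the PT object. Then
$\hH^{-1}(E)\ne0$, so $E\in\eE^-$, say $0\to P\to E\to I\to0$. The map
$A\to I$ vanishes since $\hH^0(A)$ is torsion. So $A\subset P$, and $N(A)>0$
contradicts Lemma~\ref{lem:hom}. Therefore $(A,Q)$ is admissible and
$E\in\eE^+$.

Conversely, take $0\to I\to E\to P\to0$ with $(I,P)$ admissible. Put
$L=\hH^{-1}(P)$ and $T=\hH^0(P)$. There is an exact sequence of sheaves
\[
0\to\hH^{-1}(E)\to L\xrightarrow{\ \sigma\ }I\to\hH^0(E)\to T\to0.
\]

Suppose that $\sigma\ne0$. Then $\sigma$ is injective, so $E$ is a two
dimensional sheaf, and it is pure by (C2). Let $E''$ be a quotient sheaf
with $1\le d(E'')\le m-1$. Let $K$ and $T''$ be the kernel and cokernel of
the map of sheaves $I\to E''$. Then $T''$ is a quotient of $T$, and $K$ is
torsion free of rank one with
\[
-a<1-d(P)\le d(K)=d(I)-d(E'')\le d(I)-1<a.
\]
By (\ref{Bog}) we get $p(E'')=N(I)-N(K)+N(T'')>0$. So $E$ is slope stable.

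Suppose that $\sigma=0$. Then $I$ is a subsheaf of $\hH^0(E)$, and the
torsion subsheaf $T'$ of $\hH^0(E)$ embeds in $T$. The DT object
$I'=\hH^0(E)/T'$ contains $I$ with quotient $T/T'$, so $d(I')=d(I)$ and
$N(I')\ge N(I)>0$. The kernel $P'$ of the surjection $E\to I'$ has
cohomology sheaves $L$ and $T'$, and inherits (C2) from $E$. By
Lemma~\ref{lem:PT} it is a PT object. So $(I',P')$ is admissible and
$E\in\eE^-$.
\end{proof}

\subsection{Numerical classes}\label{sub:num}
We now identify admissibility with the cut off. Let $I$ and $P$ be any
objects (\ref{IP}) with $\ch(I)+\ch(P)=v$. Put
\[
d_1=d(P),\quad d_2=d(I),\quad c_i=\frac{\beta_i\cdot H}{H^3}\ge0,\quad
g_i=-\frac{n_i}{H^3},\quad s=\frac{c_2-c_1}{m}.
\]
By (\ref{chIP}), the values of $(r,d,p,q)$ on $P$ (for $i=1$) and on $I$
(for $i=2$) are
\[
\Bigl((-1)^i,\ d_i,\ (-1)^i\bigl(\tfrac12d_i^2-c_i\bigr),\
\tfrac16d_i^3-d_ic_i+g_i\Bigr).
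\]
They add up to $(0,m,0,m^3(1-\eta)/24)$. This gives $d_1=\frac m2-s$,
$d_2=\frac m2+s$ and
\begin{align}
2N(I)+a^2&=d_i^2-2c_i=\frac{m^2}4+s^2-c_1-c_2\qquad(i=1,2),\label{num1}\\
\frac{m^3\eta}{12}&=m(c_1+c_2)+ms^2-2(g_1+g_2).\label{num2}
\end{align}

\begin{lem}\label{lem:cut}
The pair $(I,P)$ is admissible if and only if
$(\beta_i,n_i)\in C(m,\epsilon)$ for $i=1,2$.
\end{lem}

\begin{proof}
The second condition means that $c_i<\theta m^2/2$ and
$|g_i|<\theta m^3/2$, so it implies $c_i\le3m/4$. The first one implies this
too, since then $2c_i<(d_i-a)(d_i+a)<m$ by (\ref{num1}). It is therefore
enough to show that $c_1,c_2\le3m/4$ implies both conditions.

By Lemma~\ref{lem:genus} and (\ref{num2}),
\[
\sum_{i=1}^2c_i(m-1-c_i)\le\frac{m^3\eta}{12}<\frac{m^2}8.
\]
Both summands are non-negative, so $\eta\ge0$. For
$\frac m4-1\le c\le\frac{3m}4$ we have
$c(m-1-c)\ge\frac{3m}4(\frac m4-1)\ge\frac{m^2}8$, because $m\ge12$. Hence
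$c_i<\frac m4-1$. Then $m-1-c_i>\frac{3m}4$, and the displayed inequality
gives
\[
c_1+c_2\le\frac{m^2\eta}9.
\]
Lemma~\ref{lem:genus} now yields $g_i\le mc_i/8\le m^3\eta/72$, while
$g_1+g_2\ge-m^3\eta/24$ by (\ref{num2}). So $|g_i|\le m^3\eta/18$, and
$(\beta_i,n_i)\in C(m,\epsilon)$.

Moreover, the right hand side of (\ref{num1}) is at least
$\frac{m^2}4-\frac{m^2\eta}9\ge\rho^2>a^2$. Hence $N(I)>0$ and $d_i^2>a^2$.
As $|s|<1$, the $d_i$ are positive. So $(I,P)$ is admissible.
\end{proof}

\subsection{The formula for the generating series}\label{sub:count}
By Lemma~\ref{lem:cut}, the admissible pairs are the points of
\[
Z=\coprod I_{n_2}(X,\beta_2)\times P_{n_1}(X,\beta_1).
\]
The union is over all $(m_i,\beta_i,n_i)_{i=1,2}$ such that
$(\beta_i,n_i)\in C(m,\epsilon)$ and the classes (\ref{chIP}) add up to $v$.
Only finitely many terms are non-empty, since $a\le m_2-b<a+1$ determines
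$m_2$, and $\beta_i\cdot H$ and $n_i$ are bounded integers.

Stratify $Z$ by affine varieties over which the relative $\Ext$ sheaves of
the universal objects are locally free and commute with base change. Over
each stratum the spaces $\mathbb{P}\Ext^1(P,I)$ and $\mathbb{P}\Ext^1(I,P)$
form projective bundles carrying universal extensions. Let $Y^+$ and $Y^-$
be the respective disjoint unions. They are of finite type, and they map to
$Z$ and to $\mM$.

By Lemma~\ref{lem:hom}, an isomorphism between the middle terms of two
sequences defining $\eE^+$ induces an isomorphism of the sequences, and
likewise for $\eE^-$. Also $I$ and $P$ have only scalar automorphisms. So
the points of $Y^\pm$ correspond bijectively to the elements of $\eE^\pm$
other than the direct sums $I\oplus P$ of admissible pairs. We remove these
direct sums from both sides of Proposition~\ref{prop:bij}. That proposition
also shows that $\sS$ is the set of Gieseker semistable sheaves of class
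$v$, and that all of them are stable. We obtain the bijection
(\ref{intro:bij}),
\[
Y^+\longleftrightarrow M(v)\sqcup Y^-.
\]
Its graph is the image of the finite type stack
$Y^+\times_\mM(\mM(v)\sqcup Y^-)$, where $\mM(v)\subset\mM$ is the gerbe
over $M(v)$. So the graph is constructible, and the bijection preserves
integrals with respect to Euler characteristic. By
Subsection~\ref{sub:Beh},
\begin{equation}\label{diff}
-\DT_H(v)=\int_{Y^+}\nu_\mM\,d\chi-\int_{Y^-}\nu_\mM\,d\chi.
\end{equation}

For $(I,P)\in Z$, Lemma~\ref{lem:hom}, Serre duality and Riemann-Roch give
\begin{equation}\label{chi}
\begin{split}
\ext^1(P,I)-\ext^1(I,P)&=\chi(I,P)\\
&=\frac{H^3}6m^3+\frac{H\cdot c_2(X)}{12}m
-n_1-n_2-mH\cdot(\beta_1+\beta_2).
\end{split}
\end{equation}
Call this number $\kappa$. We integrate (\ref{diff}) first along the fibres
over $Z$. By Theorem~\ref{thm:Beh}, the point $(I,P)$ contributes
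$(-1)^\kappa\kappa\,\nu_\mM(I)\nu_\mM(P)$. Integrating over $Z$, we find
\begin{equation}\label{final}
\DT_H(v)=\sum(-1)^{\kappa-1}\kappa\,I_{n_2,\beta_2}P_{n_1,\beta_1},
\end{equation}
where the sum has the same index set as the union defining $Z$.

On the other hand, $\zZ^{m,\epsilon}_{\mathrm{D6}-\overline{\mathrm{D6}}}$
is the sum, over $m_2-m_1=m$ and $(\beta_i,n_i)\in C(m,\epsilon)$, of the
terms
\[
I_{n_2,\beta_2}P_{n_1,\beta_1}\,
x^{n_1+n_2+H\cdot(m_2\beta_2-m_1\beta_1)+\frac{H^3}6(m_1^3-m_2^3)}\,
y^{\beta_2-\beta_1+\frac{H^2}2(m_1^2-m_2^2)}\,z^\kappa.
\]
The exponents of $x$ and $y$ are $-\ch_3$ and $-\ch_2$ of the sum of the
classes (\ref{chIP}). So the coefficient of $x^ny^\beta$ in the
$z$-derivative at $z=-1$ is the right hand side of (\ref{final}). Since
$\epsilon=\delta/m^\xi$, this proves (ii). Part (i) is
Proposition~\ref{prop:vanish}, so Theorem~\ref{thm:main} is proved. \qed

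\section{Appendix}\label{sec:app}

\subsection{An example}
The space $Y^-$ can be non-empty (cf.~\cite[Section~4.1]{Toda}). Suppose
that $X$ contains a smooth rational curve $R$, and let $W\subset R$ be a
subscheme of length $l=mH\cdot R+2$. Take $I=I_W$ and $P=\oO_X(-mH)[1]$. By
(\ref{num2}) we have $\eta=24l/(m^3H^3)$, so for $\theta=3/(2m)$ and large
$m$ the pair is admissible. Restriction from $H^0(\oO_X(mH))$ to $W$ factors
through $H^0(\oO_R(mH))$, which has dimension $l-1$. Hence
\[
\Ext^1(I,P)=H^1(I_W(mH))^\vee\ne0.
\]
By Proposition~\ref{prop:bij} the resulting complexes also occur in $Y^+$,
and their two contributions to (\ref{diff}) cancel.

\subsection{Euler characteristic version}
In Subsection~\ref{sub:count} one may integrate the constant function $1$
instead of $\nu_\mM$. Then (\ref{intro:bij}) and (\ref{chi}) give
\[
\chi(M(v))=\sum\kappa\,\chi\bigl(I_{n_2}(X,\beta_2)\bigr)\,
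\chi\bigl(P_{n_1}(X,\beta_1)\bigr),
\]
with the same index set as in (\ref{final}). Together with
Proposition~\ref{prop:vanish}, this recovers~\cite[Theorem~4.2]{Toda}, and
Theorem~\ref{thm:Beh} is not needed for it.

\end{document}
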